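\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\K{\mathbb{K}}
\def\m{\mathfrak{m}}
\def\pp{\mathfrak{p}}
\def\p#1{\frac{\partial}{\partial #1}}
\def\Is#1{\mathrm{Ish}(#1)}
\DeclareMathOperator{\Der}{Der}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{A short proof of the freeness criterion\\ for $N$-Ish arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe, Suyama, and Tsujie proved that, for the cone over an $N$-Ish arrangement,
supersolvability, inductive freeness, and freeness are each equivalent to the sets
in $N$ being nested. Their proof that freeness forces nesting uses localization and
the Addition-Deletion Theorem. We obtain this implication from Saito's criterion
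alone: two incomparable sets would make a Vandermonde determinant vanish to second
order where it vanishes only to first order. We also give short proofs of the
supersolvability and of the explicit basis in the nested case.
\end{abstract}

\section{Introduction}

Let $\K$ be a field, let $\ell\geq 2$, and write $x_1,\dots,x_\ell$ for the
coordinates on $\K^\ell$. In characteristic $0$, the \textbf{Ish arrangement}
$\Is{\ell}$ consists of the hyperplanes
\[
\{x_i-x_j=0\}\quad\text{and}\quad\{x_1-x_j=i\}\qquad(1\leq i<j\leq\ell).
\]
It arose in Armstrong's work on the $q,t$-Catalan numbers \cite{A}. Armstrong and
Rhoades \cite{AR} asked whether its cone is free. Abe, Suyama, and Tsujie
\cite{AST} showed that it is, by classifying the free members of a larger family.

\begin{define}[\cite{AST}]
For a tuple $N=(N_2,\dots,N_\ell)$ of finite subsets of $\K$, the
\textbf{cone over the $N$-Ish arrangement} is the central arrangement $\I=\I_N$ in
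$V:=\K^{\ell+1}$ with defining polynomial
\[
Q(\I)=z\prod_{k=2}^{\ell}\prod_{a\in N_k}(x_1-x_k-az)\prod_{2\leq s<t\leq\ell}(x_s-x_t).
\]
The tuple $N$ is a \textbf{nest} if its members can be reordered into a chain under
inclusion, or equivalently, if any two of them are comparable.
\end{define}

Put $S:=\K[x_1,\dots,x_\ell,z]$, and let $\Der(S)$ be the $S$-module of $\K$-linear
derivations of $S$. A central arrangement $\A$ in $V$, whose hyperplanes $H$ have
equations $\alpha_H=0$, is \textbf{free} if
\[
D(\A):=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\}
\]
is a free $S$-module. In that case the degrees of a homogeneous basis are its
\textbf{exponents}, written $\exp\A$.

Our aim is to give simpler proofs of the two main theorems of \cite{AST}. They are
stated there in characteristic $0$, a restriction which Suyama and Tsujie
\cite[Section 3]{ST} noted to be unnecessary.

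\begin{theorem}[{\cite[Theorem 1.3]{AST}}]\label{thmA}
For every $N$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $N$ is a nest;
\item[(2)] $\I_N$ is supersolvable;
\item[(3)] $\I_N$ is inductively free;
\item[(4)] $\I_N$ is free.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{AST}}]\label{thmB}
If $N_2\subseteq\dots\subseteq N_\ell$, then $D(\I_N)$ has the basis
\begin{align*}
\theta_0&:=\sum_{s=1}^{\ell}\p{x_s},\qquad
\theta_1:=\sum_{s=1}^{\ell}x_s\p{x_s}+z\p{z},\\
\theta_k&:=\sum_{s=2}^{k}\Biggl(\prod_{a\in N_k}(x_1-x_s-az)
\prod_{t=k+1}^{\ell}(x_s-x_t)\Biggr)\p{x_s}\qquad(2\leq k\leq\ell).
\end{align*}
Consequently $\exp\I_N=(0,\,1,\,|N_2|+\ell-2,\,|N_3|+\ell-3,\,\dots,\,|N_\ell|)$.
\end{theorem}

The choice $N_k=\{0,1,\dots,k-1\}$ answers the question of Armstrong and Rhoades.

\begin{cor}[\cite{AST}]
In characteristic $0$, the cone over $\Is{\ell}$ is supersolvable and free, with
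exponents $(0,1,\ell,\dots,\ell)$.
\end{cor}

The substantial implication in Theorem \ref{thmA} is $(4)\Rightarrow(1)$. The proof
in \cite{AST} reduces it to rank $3$ by the theorem that localizations of free
arrangements are free. It then finds the exponents of a deletion and of a
restriction, and applies part of Terao's Addition-Deletion Theorem. Mu and Stanley
\cite[Theorem 3]{MS} state the corresponding fact for $\psi$-graphical
arrangements, and indicate a proof by localization and Yoshinaga's criterion in
rank $3$ \cite{Y}. The classification of free $\psi$-graphical arrangements in
\cite{ST} takes this step from \cite{AST}.

Our proof of $(4)\Rightarrow(1)$ needs no reduction to rank $3$, no auxiliary
arrangement, and no exponents. We remove the evident factors from the rows of the
coefficient matrix of a basis. By Saito's criterion, the remaining determinant is a
Vandermonde determinant. If two members of $N$ are incomparable, then two rows
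vanish on a subspace along which this determinant has only a simple zero, which is
impossible. To our knowledge this argument is new. It can be viewed as a variant of
the familiar degree count showing that generic arrangements are not free, with the
order of vanishing in place of the degree. The congruence in Lemma \ref{lemKey} is
of the kind used by Terao to construct his polynomial $B$ (see \cite{T} and
\cite[Chapter 4]{OT}).

The remaining arguments shorten known ones. We use the coordinates of
\cite[Proposition 3.2]{ST}, and the modular chain of \cite{AST,MS}. We check its
modularity directly by eliminating one variable at a time, which is the mechanism
behind the criterion of Bj\"orner, Edelman, and Ziegler \cite[Theorem 4.3]{BEZ}.
Supersolvability has also been characterized for general gain graphs; see Zaslavsky
\cite{Z} and Liang, Wang, and Zhou \cite{LWZ}. For Theorem \ref{thmB} we keep the
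triangular determinant of \cite{AST}, and replace the case analysis by one formula.

Section 2 recalls the general facts that we quote and proves Theorem \ref{thmA}.
Section 3 proves Theorem \ref{thmB}.

\section{Nests, supersolvability, and freeness of $\I$}

Let $\A$ be a central arrangement in $V$, and let $L(\A)$ be the lattice of
intersections of its hyperplanes, including $V$. An element $X\in L(\A)$ is
\textbf{modular} if $X+Y\in L(\A)$ for all $Y\in L(\A)$ \cite[Corollary 2.26]{OT}.
The arrangement is \textbf{supersolvable} if $L(\A)$ has a maximal chain of modular
elements \cite{St}. The \textbf{inductively free} arrangements form the smallest
class that contains the empty arrangements and contains $\A$ whenever, for some
$H\in\A$, it contains the deletion $\A\setminus\{H\}$ and the restriction $\A^H$,
and $\exp\A^H\subset\exp(\A\setminus\{H\})$.

We quote two general results, both of which are also used in \cite{AST}. The symbol
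$\doteq$ means equality up to a factor in $\K\setminus\{0\}$.

\begin{theorem}[{\cite{JT,T}; \cite[Theorems 4.51 and 4.58]{OT}}]\label{thmGeneral}
Supersolvable arrangements are inductively free, and inductively free arrangements
are free.
\end{theorem}

\begin{theorem}[{Saito's criterion \cite{Sa}; \cite[Theorem 4.19]{OT}}]\label{thmSaito}
Let $u_0,\dots,u_\ell$ be a basis of $V^*$. Elements $\eta_0,\dots,\eta_\ell$ of
$D(\A)$ form a basis of $D(\A)$ if and only if
$\det\bigl(\eta_n(u_k)\bigr)_{k,n}\doteq Q(\A)$.
\end{theorem}

From now on we use the coordinates $y_1,\dots,y_\ell,z$, where $y_1:=x_1$ and
$y_k:=x_1-x_k$ for $k\geq2$. Then
\begin{equation}\label{eqQ}
Q(\I)\doteq z\,f_2\cdots f_\ell\,\Delta,\qquad
f_k:=\prod_{a\in N_k}(y_k-az),\qquad
\Delta:=\prod_{2\leq s<t\leq\ell}(y_s-y_t).
\end{equation}
In other words, $\I$ consists of $\{z=0\}$ and the hyperplanes $\{y_k=\beta\}$,
where $2\leq k\leq\ell$ and $\beta$ runs through
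\[
B_k:=\{az\mid a\in N_k\}\cup\{y_{k+1},\dots,y_\ell\}.
\]

\begin{lemma}\label{lemKey}
Let $\theta\in D(\I)$ satisfy $\theta(z)=0$. Then $\theta(y_k)=f_kg_k$ with
$g_k\in S$ for $2\leq k\leq\ell$. If $N_j\not\subseteq N_i$, then $g_i$ lies in the
ideal $(z,y_i,y_j)$.
\end{lemma}

\begin{proof}
For each $a\in N_k$, the form $y_k-az$ divides $\theta(y_k-az)=\theta(y_k)$. These
forms are pairwise coprime, so $f_k$ divides $\theta(y_k)$.

Choose $b\in N_j\setminus N_i$, and consider the prime ideal
$\pp:=(y_i-y_j,\ y_j-bz)$. We have
\[
f_ig_i=\theta(y_i-y_j)+\theta(y_j-bz)\in\pp .
\]
Modulo $\pp$, each factor $y_i-az$ of $f_i$ equals $(b-a)z$, which is nonzero.
Hence $g_i\in\pp\subseteq(z,y_i,y_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
$(1)\Rightarrow(2)$ After permuting $x_2,\dots,x_\ell$, assume that
$N_2\subseteq\dots\subseteq N_\ell$. Then
\begin{equation}\label{eqB}
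\{\beta=\beta'\}\in\I\qquad\text{for all distinct }\beta,\beta'\in B_k,
\end{equation}
since this hyperplane is $\{z=0\}$, or $\{y_s=y_t\}$, or $\{y_t=az\}$ with $t>k$
and $a\in N_k\subseteq N_t$.

Let $U_k$ be the span of the coordinate axes of $y_1,\dots,y_k$. We claim that
$Y+U_k\in L(\I)$ for all $Y\in L(\I)$ and $1\leq k\leq\ell$. For $k=1$ we have
$Y+U_1=Y$. Let $k\geq2$, and suppose that $Y+U_{k-1}\in L(\I)$. This subspace is cut
out by equations of hyperplanes of $\I$ that do not involve $y_1,\dots,y_{k-1}$.
Those that involve $y_k$ therefore read $y_k=\beta$ with $\beta\in B_k$. We obtain
$Y+U_k$ by eliminating $y_k$, that is, by replacing these equations with the
equalities $\beta=\beta'$ among their right-hand sides. The claim now follows from
\eqref{eqB}.

Let $T$ be the intersection of all hyperplanes of $\I$. By the claim, $X_k:=T+U_k$
lies in $L(\I)$, and so does $X_k+Y=Y+U_k$ for every $Y\in L(\I)$. Thus
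\[
T=X_1\subseteq X_2\subseteq\dots\subseteq X_\ell=\{z=0\}\subset V
\]
is a chain of modular elements. The dimension rises by at most one at each step, so
its distinct terms form a maximal chain.

\medskip
$(2)\Rightarrow(3)\Rightarrow(4)$ This is Theorem \ref{thmGeneral}.

\medskip
$(4)\Rightarrow(1)$ Suppose that $\I$ is free and that $N_i$ and $N_j$ are
incomparable. Put $\m:=(z,y_i,y_j)$. The module $D(\I)$ contains $Q(\I)\Der(S)$, so
it has rank $\ell+1$. Take a basis $\eta_0,\dots,\eta_\ell$, and write
$\eta_n(z)=zr_n$ with $r_n\in S$. The Euler derivation $\theta_1$ fixes every linear
form, so $\eta_n-r_n\theta_1$ belongs to $D(\I)$ and annihilates $z$. Lemma
\ref{lemKey}, applied to $(i,j)$ and to $(j,i)$, gives
\[
\eta_n(y_k)-r_ny_k=f_kg_{kn}\quad(2\leq k\leq\ell),
\qquad\text{with }g_{in},\,g_{jn}\in\m .
\]

Consider the coefficient matrix of the basis, with rows indexed by
$z,y_1,\dots,y_\ell$. Divide the row of $z$ by $z$. For each $k\geq2$, subtract
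$y_k$ times this new row from the row of $y_k$, and divide the result by $f_k$. By
Saito's criterion and \eqref{eqQ},
\[
\Delta\doteq\det
\begin{pmatrix}
r_0&\cdots&r_\ell\\
\eta_0(y_1)&\cdots&\eta_\ell(y_1)\\
g_{20}&\cdots&g_{2\ell}\\
\vdots&&\vdots\\
g_{\ell0}&\cdots&g_{\ell\ell}
\end{pmatrix}.
\]
Two rows of this matrix have all their entries in $\m$, so $\Delta\in\m^2$. But
$\Delta$ is, up to sign, the Vandermonde determinant of $y_2,\dots,y_\ell$. It
therefore contains, with coefficient $\pm1$, a monomial in these variables in which
$y_i$ has exponent $0$ and $y_j$ has exponent $1$. That monomial is not in the
monomial ideal $\m^2$, a contradiction.
\end{proof}

\section{The explicit basis of $D(\I)$}

Throughout this section $N_2\subseteq\dots\subseteq N_\ell$. For $2\leq k\leq\ell$,
put
\[
P_k(u):=\prod_{\beta\in B_k}(u-\beta)\in S[u].
\]
Then $Q(\I)\doteq z\prod_{k=2}^{\ell}P_k(y_k)$, and $P_k(y_s)=0$ whenever $s>k$.
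Since $x_s-x_t=y_t-y_s$ for $s,t\geq2$, the definition of $\theta_k$ becomes
\begin{equation}\label{eqTheta}
\theta_k(z)=\theta_k(y_1)=0,\qquad
\theta_k(y_s)=(-1)^{\ell-k+1}P_k(y_s)\quad(2\leq s\leq\ell).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
The derivation $\theta_0$ annihilates $y_2,\dots,y_\ell,z$, and $\theta_1$ is the
Euler derivation, so both lie in $D(\I)$. Let $k\geq2$. The form $y_s-y_t$ divides
$P_k(y_s)-P_k(y_t)$. For $a\in N_s$, the form $y_s-az$ divides $P_k(y_s)$, because
either $s>k$ and $P_k(y_s)=0$, or $s\leq k$ and $a\in N_k$. Hence
$\theta_k\in D(\I)$ by \eqref{eqTheta}.

Order the rows of the coefficient matrix as $z,y_1,y_\ell,\dots,y_2$ and its columns
as $\theta_1,\theta_0,\theta_\ell,\dots,\theta_2$. The matrix is then lower
triangular, with diagonal entries $z,\,1,\,\pm P_\ell(y_\ell),\dots,\pm P_2(y_2)$.
Its determinant is $\pm Q(\I)$, so Saito's criterion shows that
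$\theta_0,\dots,\theta_\ell$ is a basis. Finally,
$\deg\theta_k=|B_k|=|N_k|+\ell-k$ for $k\geq2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST}
T.~Abe, D.~Suyama, and S.~Tsujie, \emph{The freeness of Ish arrangements},
J. Combin. Theory Ser. A \textbf{146} (2017), 169--183; arXiv:1410.2084.

\bibitem{A}
D.~Armstrong, \emph{Hyperplane arrangements and diagonal harmonics},
J. Comb. \textbf{4} (2013), 157--190.

\bibitem{AR}
D.~Armstrong and B.~Rhoades, \emph{The Shi arrangement and the Ish arrangement},
Trans. Amer. Math. Soc. \textbf{364} (2012), 1509--1528.

\bibitem{BEZ}
A.~Bj\"orner, P.~H.~Edelman, and G.~M.~Ziegler, \emph{Hyperplane arrangements with a
lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{JT}
M.~Jambu and H.~Terao, \emph{Free arrangements of hyperplanes and supersolvable
lattices}, Adv. Math. \textbf{52} (1984), 248--258.

\bibitem{LWZ}
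W.~Liang, S.~Wang, and Y.~Zhou, \emph{Nice partitions, supersolvability, and freeness
in deformations of graphic arrangements}, arXiv:2609.39407.

\bibitem{MS}
L.~Mu and R.~P.~Stanley, \emph{Supersolvability and freeness for $\psi$-graphical
arrangements}, Discrete Comput. Geom. \textbf{53} (2015), 965--970; arXiv:1501.07612.

\bibitem{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss.,
vol.~300, Springer, Berlin, 1992.

\bibitem{Sa}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector
fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{St}
R.~P.~Stanley, \emph{Supersolvable lattices}, Algebra Universalis \textbf{2} (1972),
197--217.

\bibitem{ST}
D.~Suyama and S.~Tsujie, \emph{Vertex-weighted graphs and freeness of
$\psi$-graphical arrangements}, Discrete Comput. Geom. \textbf{61} (2019), 185--197;
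arXiv:1511.04853.

\bibitem{T}
H.~Terao, \emph{Arrangements of hyperplanes and their freeness I},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 293--312.

\bibitem{Y}
M.~Yoshinaga, \emph{On the freeness of 3-arrangements},
Bull. London Math. Soc. \textbf{37} (2005), 126--134.

\bibitem{Z}
T.~Zaslavsky, \emph{Supersolvable frame-matroid and graphic-lift lattices},
European J. Combin. \textbf{22} (2001), 119--133.

\end{thebibliography}

\end{document}
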